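# Estimating Matrix Rigidity: Cubic over Small Fields, Quartic over the Reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many entries of a matrix $A\in\mathbb F^{n\times n}$ must be read to estimate its distance to rank $d$, the least fraction of entries whose modification brings the rank down to $d$. For a small constant additive error, the answer over every field is $\widetilde\Theta(d^3\min\{d,\log|\mathbb F|\})$, independently of $n$. This is $\widetilde\Theta(d^3)$ over $\mathbb F_2$ and $\widetilde\Theta(d^4)$ over $\mathbb R$. By contrast, testing whether the distance is zero or at least $\epsilon$ takes $\widetilde O(d^2/\epsilon)$ queries over every field (Balcan, Li, Woodruff and Zhang, SODA '19).

Over fields of polynomial size we also determine the dependence on the additive error $\epsilon$: the query complexity is $\widetilde\Theta(d^3/\epsilon^4)$. Over larger fields our bounds differ by a factor of at most $\min\{d,1/\epsilon\}$, up to logarithms. Our algorithm is non-adaptive, and our lower bounds hold for adaptive algorithms.

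## 1 Introduction

Data matrices are rarely of low rank exactly. A more realistic model, and the premise of robust PCA [CLMW11], is a low-rank matrix in which some entries are corrupted arbitrarily. The least number of corruptions that explains a matrix is its *rigidity* [Val77], also known as the optimum of $\ell_0$ low-rank approximation. This number tells us whether a low-rank model is worth fitting, so one would like to know it before reading the whole matrix.

Property testing has addressed the case in which this number may be zero. Krauthgamer and Sasson [KS03] distinguished rank at most $d$ from $\epsilon$-far with $O(d^2/\epsilon^2)$ queries. Li, Wang and Woodruff [LWW14] reduced this to $O(d^2/\epsilon)$ adaptive queries. Balcan, Li, Woodruff and Zhang [BLWZ19] achieved $\widetilde O(d^2/\epsilon)$ non-adaptively and proved a matching non-adaptive lower bound. All three testers work over every field. They reject as soon as they can certify rank above $d$, so they cannot separate a matrix with 1% corruption from one with 40%.

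We study the *tolerant* problem [PRR06] of estimating the distance itself. Its complexity is polynomially larger than that of testing, and it depends on the field.

### 1.1 Problem Setup, Related Work, and Our Results

Let $\Delta_d(A)$ be the least fraction of entries of $A$ that must be changed to obtain rank at most $d$. The goal is to estimate $\Delta_d(A)$ within $\pm\epsilon$ by reading few entries. Throughout,
$$\lambda=\min\{d,\log_2|\mathbb F|\},$$
so $\lambda=d$ for infinite fields. The notation $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hides powers of $\log(d/\epsilon)$ and no dependence on $n$ or $\mathbb F$.

**Table 1.** Query complexity of testing and of estimation.

| Field | Testing [BLWZ19] | Estimation, upper bound | Estimation, lower bound |
|---|---|---|---|
| size $\mathrm{poly}(d/\epsilon)$ | $\widetilde O(d^2/\epsilon)$ | $\widetilde O(d^3/\epsilon^4)$ | $\widetilde\Omega(d^3/\epsilon^4)$ |
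| infinite | $\widetilde O(d^2/\epsilon)$ | $\widetilde O(d^4/\epsilon^4)$ | $\widetilde\Omega(d^3/\epsilon^4+d^4/\epsilon^3)$ |
| arbitrary | $\widetilde O(d^2/\epsilon)$ | $\widetilde O(d^3\lambda/\epsilon^4)$ | $\widetilde\Omega(d^3/\epsilon^4+d^3\lambda/\epsilon^3)$ |

**Distance Estimation.** Over a fixed finite field, $\Delta_d$ is the optimum of a dense constraint satisfaction problem, so general subsampling theorems [AFKK03, BHHS11] give bounds independent of $n$. Those bounds depend on the alphabet size, and we know of no earlier bound independent of $n$ over infinite fields.

**Theorem 3.3** (Informal). *Over every field, $\widetilde O(d^3\lambda/\epsilon^4)$ non-adaptive queries suffice to estimate $\Delta_d(A)$ within $\pm\epsilon$.*

**Lower Bounds.** Our main result is a lower bound that goes beyond the $d^2$ bound for testing.

**Theorem 4.11** (Informal). *Over every field, any adaptive algorithm that estimates $\Delta_d(A)$ within $\pm\epsilon$ makes $\widetilde\Omega(d^3/\epsilon^4+d^3\lambda/\epsilon^3)$ queries.*

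The bounds match for every field when $\epsilon$ is a small constant. They also match for all small $\epsilon$ when $|\mathbb F|\le\mathrm{poly}(d/\epsilon)$. In the remaining cases we leave a gap of $\min\{\lambda,1/\epsilon\}$. We study only query complexity and make no claim about running time.

Carenini and Seth [CS26] recently proved that, for dense graph properties, estimation costs at most polynomially more than testing. Rank over $\mathbb F_2$ is a natural property of bipartite graphs for which a polynomial loss does occur.

### 1.2 Our Techniques

**Counting Distance Profiles.** The distance from a column to a $d$-dimensional subspace is determined, up to $\gamma$, by $\widetilde O(d/\gamma^2)$ rows. On those rows, $\widetilde O(d^2\lambda/\gamma^2)$ bits describe all the relevant behavior of the subspace, even over an infinite field. Chaining then shows that $\widetilde O(d^2\lambda/\epsilon^2)$ random rows and columns preserve $\Delta_d$. We read only a sparse sample of this submatrix, a folklore step recorded for Max-Cut in [GMRS22].

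**Rows as Memory.** A rank-$d$ matrix is a labeling of rows and columns by vectors in $\mathbb F^d$. In our hard instances, part of each row label is free, and these parts jointly store a large table of bits. Each column is rewarded for agreeing with four blocks of the table. It is also rewarded if four specified bits in these blocks have a prescribed parity. Thus $\Delta_d$ measures whether a sparse linear system is satisfiable.

As in [BOT02], an algorithm must learn a constant fraction of the right-hand sides. We hide each one so that it costs $\widetilde\Omega(d/\epsilon^2)$ queries. The lower bound is this cost times the size of the table, and we build two kinds of memory.

- In the *binary memory*, one stored bit is the majority of about $1/\epsilon^2$ table bits, and so has correlation about $\epsilon$ with each. The table has $\widetilde\Omega(d^2/\epsilon^2)$ bits.
- In the *digit memory*, each stored field element holds $\widetilde\Omega(\lambda)$ bits, and there are about $1/\epsilon$ groups of rows. The table has $\widetilde\Omega(d^2\lambda/\epsilon)$ bits.

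**Exact Verification.** A cheating column must not gain by altering even one bit of its label. We combine a PCP of proximity with a code that has large distance over every field. This makes every invalid label lose a constant amount. PCPs of proximity, also together with secret sharing, were used in [FF06, BFLR20] to construct properties that are hard to test tolerantly. Here the property is given, and the verifier has to be realized by inner products and Hamming distance.

## 2 Preliminaries

For an $m\times n$ matrix, $\Delta_d(A)=\min_{\operatorname{rank}L\le d}\|A-L\|_0/(mn)$, where $\|\cdot\|_0$ counts nonzero entries. Logarithms are binary, $\oplus$ is addition modulo 2, and $[E]$ is the indicator of an event $E$. For an integer $n$, $[n]=\{1,\dots,n\}$. Constants are absolute, and in particular independent of $\mathbb F$.

For finite $\Omega\subseteq\mathbb F$, a nonzero linear form vanishes on at most a $1/|\Omega|$ fraction of $\Omega^k$. The *subset test* for a system of affine equations checks the sum of a uniformly random subset of them. Taking $\Omega=\{0,1\}$ shows that a non-solution fails this test with probability at least $1/2$.

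**Lemma 2.1** ([RBG01]). *Over any field, $M$ polynomials of degree at most $D$ in $k$ variables have at most $\binom{MD+k}{k}\le(MD+1)^k$ zero patterns.*

**Lemma 2.2** (Vapnik–Chervonenkis and Dudley bounds; see [Wai19, Chapters 4–5]). *Fix a finite probability space.*

*(a) If a set system has VC dimension at most $d$, then $C(d+\log(1/\delta))/\gamma^2$ independent samples estimate the measures of all its sets within $\gamma$, with probability at least $1-\delta$.*

*(b) Let $\mathcal F$ be a class of $[0,1]$-valued functions, $s\ge2$ and $E\ge1$. Suppose that, on any $s$ points and for every $\gamma\in[1/s,1]$, at most $2^{E/\gamma^2}$ functions can be pairwise more than $\gamma$ apart in the maximum norm. Then for $s$ independent samples, the expected supremum over $\mathcal F$ of the absolute difference between empirical and true mean is at most $C\sqrt{E/s}\log s$.*

**Lemma 2.3** (Short PCPs of proximity; [Din07, Section 9], building on [BS08]). *Fix $\delta>0$. For every Boolean circuit with $N$ inputs and size $S\ge N$, there is a 3-CNF with $S\operatorname{polylog}S$ clauses, in the inputs and auxiliary variables, with two properties. Every accepted input extends to a satisfying assignment. If an input differs from every accepted input in more than $\delta N$ places, then every extension violates at least a $c_\delta$ fraction of the clauses, where $c_\delta>0$ depends only on $\delta$.*

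## 3 Non-Adaptive Distance Estimation

**Problem 1** (Distance Estimation with Parameters $(n,d,\epsilon)$). Given query access to the entries of $A\in\mathbb F^{n\times n}$, output a number within $\epsilon$ of $\Delta_d(A)$ with probability at least $2/3$.

**Algorithm 1.** Let $s=\lceil Cd^2\lambda\epsilon^{-2}\log^4(2d/\epsilon)\rceil$ and $q=\lceil Csd\epsilon^{-2}\log s\rceil$.

1. Draw $s$ row indices and $s$ column indices independently and uniformly. Let $A'$ be the resulting $s\times s$ matrix.
2. Read $q$ independent uniformly random positions of $A'$.
3. Output the minimum, over $L\in\mathbb F^{s\times s}$ of rank at most $d$, of the fraction of these positions where $L$ and $A'$ differ.

For $X\in\mathbb F^{m\times d}$ and $a\in\mathbb F^m$, put $f_X(a)=\min_y\|a-Xy\|_0/m$. Then $\Delta_d(A)$ is the minimum over $X$ of the average of $f_X$ on the columns of $A$.

**Lemma 3.1.** *Let $s\ge\max\{d,2\}$, $a_1,\dots,a_s\in\mathbb F^m$ and $\gamma\in[1/s,1]$. Call $(f_X(a_j))_{j\in[s]}$ the profile of $X$. If the profiles of $X_1,\dots,X_J$ are pairwise more than $\gamma$ apart in the maximum norm, then $\log J\le Cd^2\lambda\log^2(s)/\gamma^2$.*

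*Proof.* For fixed $X$ and $a$, the sets $\{i:(Xy)_i=a_i\}$, $y\in\mathbb F^d$, have VC dimension at most $d$. Indeed, any $d+1$ rows of $X$ satisfy a nontrivial linear relation, say with support $S$. If some $Xy$ agrees with $a$ on all of $S$, then $a$ satisfies the relation. In that case no $Xy'$ can disagree with $a$ on exactly one element of $S$.

Let $R$ be a sample of $t=O((d+\log s)/\gamma^2)$ rows. By Lemma 2.2(a), for each fixed $X$, restriction to $R$ changes the profile by at most $\gamma/2$ with probability at least $1/2$. So some $R$ has this property for at least $J/2$ of the matrices, and their restricted profiles are distinct.

A restricted profile is determined by $X_R$, so there are at most $|\mathbb F|^{td}$ of them. It is also determined by which subsystems of the systems $X_Ry=(a_j)_R$ are solvable. This depends only on which minors of the matrices $[X_R\ (a_j)_R]$ vanish. These are at most $s(t+1)^{d+1}$ polynomials of degree at most $d$ in $td$ variables. Lemma 2.1 gives
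$$\log(J/2)\le td\cdot\min\{\log|\mathbb F|,\ O(d\log s)\},$$
which proves the claim. ∎

**Lemma 3.2.** *Let $A$ be any rectangular matrix, and let $A'$ consist of $s\ge\max\{d,2\}$ independent uniformly random columns of $A$. Then*
$$\mathbb E|\Delta_d(A')-\Delta_d(A)|\le Cd\sqrt{\lambda/s}\,\log^2s.$$
*The same holds for rows.*

*Proof.* Apply Lemmas 2.2(b) and 3.1 to the class $\{f_X\}$. For rows, transpose. ∎

**Theorem 3.3.** *Over every field, Algorithm 1 solves Problem 1 with $O(d^3\lambda\epsilon^{-4}\log^5(2d/\epsilon))$ non-adaptive queries.*

*Proof.* Apply Lemma 3.2 to the columns and then to the rows. By Markov's inequality, $|\Delta_d(A')-\Delta_d(A)|\le\epsilon/2$ with probability at least $0.9$.

Now fix $A'$. Lemma 2.1, applied to the polynomials $\langle x_i,y_j\rangle-A'_{ij}$, shows that matrices of rank at most $d$ have at most $(2s^2+1)^{2sd}$ distinct sets of disagreements with $A'$. By Hoeffding's inequality and a union bound, with probability at least $0.9$ the $q$ positions estimate the densities of all these sets within $\epsilon/2$. ∎

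## 4 Lower Bounds over Arbitrary Fields

If $\mathbb F$ is finite, let $\Omega=\mathbb F$. Otherwise let $\Omega\subset\mathbb F$ be a finite set of size at least $\max\{10^3(d+1)2^d,1/\epsilon\}$.

### 4.1 From Games to Matrices

A *game* consists of finite probability spaces of row types $u$ and column types $v$, all of positive weight, and *payoffs* $P_{uv}:\mathbb F\to[0,1]$. Each payoff has finite support and total mass at most 1. A labeling assigns vectors $x_u,y_v\in\mathbb F^d$ to the types and earns $\mathbb E_{u,v}P_{uv}(\langle x_u,y_v\rangle)$. The *value* is the maximum earned by any labeling.

The *random matrix of size $n$* of a game is drawn as follows. Give $n$ rows and $n$ columns independent random types. Independently, an entry with types $(u,v)$ is set to $\omega$ with probability $P_{uv}(\omega)$. With the remaining probability it is drawn uniformly from $\Omega$.

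**Lemma 4.1.** *Let $A$ be the random matrix of a fixed game with value $V$ and average payoff mass $\bar P$. With probability $1-o(1)$ as $n\to\infty$, the number $1-\Delta_d(A)$ is within $o(1)$ of*

- *$V+(1-\bar P)/|\mathbb F|$, if $\mathbb F$ is finite;*
- *the interval $[V,V+\epsilon]$, if $\mathbb F$ is infinite.*

*Proof.* Condition on the types. The entries of $A$ lie in a fixed finite set $\Omega'$. The agreement of $A$ with $L$ depends only on which entries of $L$ equal which elements of $\Omega'$. By Lemma 2.1, matrices of rank at most $d$ have $e^{O(n\log n)}$ such patterns. By Hoeffding's inequality, with probability $1-o(1)$ all the agreement fractions are within $n^{-1/4}$ of their expectations.

The expected agreement is the average payoff plus the contribution of the uniform draws. That contribution is $(1-\bar P)/|\mathbb F|+o(1)$ for finite fields, and lies in $[0,1/|\Omega|]$ otherwise. To maximize the payoff, we may give all rows of one type the same best response, and then do the same for columns. The type frequencies converge to the weights, so the maximum tends to $V$. ∎

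We next show how to prescribe row labels. The finite case of the following lemma is a self-correction argument in the style of [BLR93]. The infinite case uses dependent random choice [FS11].

**Lemma 4.2.** *Suppose that $x_\phi,y_z\in\mathbb F^d$, indexed by $\phi,z\in\Omega^d$, satisfy $\langle x_\phi,y_z\rangle=\langle\phi,z\rangle$ for all but a $10^{-4}$ fraction of pairs. Then there is an invertible matrix $G$ with $y_z=Gz$ for at least 99% of all $z$.*

*Proof.* **Case (i). $\mathbb F$ is finite.** Put $D(y,z)=\Pr_\phi[\langle x_\phi,y\rangle\ne\langle\phi,z\rangle]$. This function is subadditive in the pair $(y,z)$ and does not increase under scaling. Also $D(0,z)\ge1/2$ for $z\ne0$.

Call $z$ good if $D(y_z,z)\le1/50$. At least 99% of all $z$ are good, so every $z$ is a difference of two good vectors. Hence we can choose $G(z)\in\mathbb F^d$ with $D(G(z),z)\le1/25$.

If $G(z)=G(z')$, then $D(0,z-z')\le2/25$, so $z=z'$. Thus $G$ is a bijection of $\mathbb F^d$. Moreover, $D(y,z)\le2/25$ implies $y=G(z)$: writing $y=G(z')$ gives $D(0,z-z')\le3/25$. Apply this to the pair $(G(z)+cG(z'),z+cz')$ to see that $G$ is linear. Apply it to $(y_z,z)$ for good $z$ to finish.

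**Case (ii). $\mathbb F$ is infinite.** Call a pair $(\phi,z)$ clean if the equality holds, and let $p(\phi)$ be the fraction of $z$ that are clean with $\phi$. Draw $\phi,z_1,\dots,z_d,z$ independently and uniformly. Let $\mathcal E$ be the event that all $(\phi,z_i)$ are clean. Then $\Pr[\mathcal E]=\mathbb Ep^d\ge2^{-d}$. Given $\mathcal E$, the pair $(\phi,z)$ is clean with probability
$$\mathbb Ep^{d+1}/\mathbb Ep^d\ge\mathbb Ep\ge1-10^{-4}.$$

Let $\Phi$ be the set of vectors that are clean with each of $z_1,\dots,z_d,z$. Without conditioning, the $z_i$ are linearly dependent with probability at most $d/|\Omega|$. The probability that $\phi\in\Phi$ while $\Phi$ fails to span $\mathbb F^d$ is at most $1/|\Omega|$. So, given $\mathcal E$, with probability at least $0.99$ the $z_i$ form a basis and $\Phi$ spans.

The vector $z$ is independent of $\mathcal E$ and the $z_i$. We can therefore fix a basis $z_1,\dots,z_d$ such that $\Phi$ spans for 99% of all $z$. For such $z$, the matrix $(\langle x_\phi,y_{z_i}\rangle)_{\phi\in\Phi,i\in[d]}$ has rank $d$. Hence $Gz_i=y_{z_i}$ defines an invertible $G$, and $G^\top x_\phi=\phi$ on $\Phi$. Then $\langle\phi,G^{-1}y_z\rangle=\langle\phi,z\rangle$ for all $\phi\in\Phi$, which gives $y_z=Gz$. ∎

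A *pinned game* has, in addition, sets $I_0=\emptyset$ and $I_1,\dots,I_4\subseteq[d]$. Each row type $u$ has a *class* $a\in\{0,\dots,4\}$ and a *pin* $\phi_u\in\mathbb F^d$. The *pinned value* is the maximum over labelings in which each $x_u$ of class $a$ agrees with $\phi_u$ outside $I_a$.

**Lemma 4.3.** *Let $\theta=1/100$. One can add row and column types to a pinned game so that the resulting game has value $V_0+\theta^4\cdot(\text{pinned value})$. The new payoffs and the number $V_0$ depend only on the sets $I_a$ and on the weights, classes and pins of the rows.*

*Proof.* Give the old rows total weight $\theta^2$. The remaining weight goes to *anchor rows*, which have class 0 and pins uniform in $\Omega^d$.

Give the old columns total weight $\theta^2$. An *anchor column* of class $a$ is a vector $z$ that is zero on $I_a$ and uniform in $\Omega$ elsewhere. Classes $1,\dots,4$ have weight $\theta$ each, and class 0 has the remaining weight.

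Consider a row with pin $\phi$ and an anchor column $z$. If the row has class 0 or the class of $z$, their payoff is a unit mass at $\langle\phi,z\rangle$. All other new payoffs are zero. Let $V_0$ be the total weight of the pairs with a unit mass. Respecting the pins and labeling each anchor column by itself earns all of $V_0$. This proves one inequality.

Conversely, an optimal labeling loses at most $\theta^4$ of $V_0$. So Lemma 4.2 applies to the anchor rows and the anchor columns of class 0. After a change of basis, 99% of those columns have $y_z=z$. We now use optimality three times.

1. A class-0 row with $x\ne\phi$ fails on at least 49% of the class-0 anchor columns, while the label $\phi$ fails on at most 1%. The other columns weigh at most $5\theta$. Hence $x=\phi$.
2. An anchor column with $y_z\ne z$ then fails on at least half of the anchor rows, while the label $z$ fails on none. The other rows weigh $\theta^2$. Hence $y_z=z$.
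3. A row of class $a\ge1$ that violates its pin then loses at least $\theta/2$ on anchor columns. It gains at most $\theta^2$ on old columns.

Thus all pins are respected. ∎

### 4.2 Verifying a Circuit over Any Field

We use one family of sparse matrices, drawn from Gallager's ensemble [Gal63], for several purposes. Let $\delta_0=10^{-5}$.

**Lemma 4.4.** *For every positive multiple $N$ of 64 there is a 0/1 matrix $H_N$, with $N/16$ rows and $N$ columns, such that:*

1. *The rows form four groups. In each group, their supports partition $[N]$ into sets of size 64.*
2. *Over every field, each nonzero vector in $\ker H_N$ has more than $\delta_0N$ nonzero coordinates.*
3. *For some integer vector $\psi_N$, every 0/1 assignment to the first $\lfloor N/10\rfloor$ coordinates extends to an $x\in\{0,1\}^N$ with $H_Nx=\psi_N$ over $\mathbb Z$.*
4. *Some $e_N\in\mathbb F_2^N$ is at distance at least $N/4$ from the row space of $H_N$ over $\mathbb F_2$.*

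*Proof.* Put $T=N/64$ and choose the four partitions independently and uniformly. Suppose no part of a partition meets a given $k$-set exactly once. Then the set lies within $\lfloor k/2\rfloor$ parts, which has probability at most
$$\binom T{\lfloor k/2\rfloor}\left(\frac k{2T}\right)^k\le\left(\frac{ek}{2T}\right)^{k/2}.$$
The probability that some $k$-set has this property in all four partitions is at most $(eN/k)^k(ek/2T)^{2k}=(16e^3k/T)^k$. For $1\le k\le\delta_0N$ this is at most $4^{-k}$. So for some choice, every such set meets some row exactly once. This gives (2).

On $\{0,1\}^N$, the map $x\mapsto H_Nx$ takes at most $65^{N/16}\le2^{N/2}$ values. Some fiber therefore has size at least $2^{N/2}$, and by the Sauer–Shelah lemma it shatters $\lfloor N/10\rfloor$ coordinates. Reordering the columns gives (3). Finally, at most $2^{N/16}2^{0.82N}<2^N$ words are within distance $N/4$ of the row space, which gives (4). ∎

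For a bit $b$, let $\mathcal D_N^b$ be the distribution of $H_N^\top z+b\,e_N$ over $\mathbb F_2$, with $z$ uniform. By (2), any set of at most $\delta_0N$ coordinates is uniformly distributed under either distribution. By (4), any word from $\mathcal D^0_N$ and any word from $\mathcal D^1_N$ differ in at least $N/4$ places.

**Lemma 4.5.** *Consider a satisfiable Boolean circuit of size $S$, counting inputs. Over every field there are a finitely supported distribution on affine equations and a number $p$ with the following properties. The equations involve $S\operatorname{polylog}S$ variables, including the inputs.*

- *Every assignment satisfies a random equation with probability at most $p$.*
- *Every accepted 0/1 input extends to an assignment that attains $p$.*
- *An assignment whose input part is not an accepted 0/1 string attains at most $p-\delta_1$, for an absolute constant $\delta_1>0$.*

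*Proof.* Let $N$ be 64 times the number of inputs, and identify the inputs with the first coordinates of $x\in\mathbb F^N$. A circuit of size $O(S)$ checks that a Boolean $x$ satisfies $H_Nx=\psi_N$ and that the original circuit accepts. By Lemma 4.4(3), every accepted input extends to such an $x$. Apply Lemma 2.3 to the new circuit with $\delta=\delta_0/2$.

Replace each clause by the gadget of [GJS76]. It has one new variable and ten clauses of width at most two. The maximum number of them that can be satisfied is seven if the original clause is true, and six otherwise. For 0/1 literals, the identity
$$2[\ell\vee\ell']=[\ell=1]+[\ell'=1]+[\ell+\ell'=1]$$
holds with the equations interpreted in any field. Here the negation of $t$ is $1-t$, and $\ell=\ell'$ is allowed. So each clause becomes 30 affine equations. On Boolean values, the maximum number satisfied is 14 for a true clause and 12 for a false one.

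For each variable $t$ and each of these equations containing it, add the two equations $t=0$ and $t=1$. Rounding a non-Boolean variable to 0 now never decreases the number of satisfied equations. On Boolean assignments, the added equations contribute a fixed amount.

Choose uniformly among three tests:

1. the subset test for $H_Nx=\psi_N$;
2. the equation $x_j=b$, for uniform $j\in[N]$ and $b\in\{0,1\}$;
3. a uniform equation from the list above.

An accepted input extends to an assignment that maximizes all three at once, and this defines $p$.

Suppose an assignment attains more than $p-\delta_1$, for a small enough $\delta_1$. Test 1 forces $H_Nx=\psi_N$. Test 2 shows that $x$ differs from its rounding in at most $\delta_0N/2$ places. By test 3 and Lemma 2.3, the rounding is within distance $\delta_0N/2$ of an accepted word $x^*$. Thus $x-x^*$ is a kernel vector of weight at most $\delta_0N$, so $x=x^*$. ∎

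### 4.3 The Hard Games

Fix $r=2^\ell\ge2$, $N=64r$ and an odd integer $K$. We use one of the following two memories. Each specifies a block size $B$, a set of *contents* $c$, and a bit $\mathrm{bit}(c,\rho)$ for every position $\rho\in[B]$.

**Binary memory.** Here $B=r$, and the contents are the words of $\ker H_N$ over $\mathbb F_2$. This code has dimension at least $60r$. Fix $r$ coordinates on which it takes all patterns, and let $\mathrm{bit}(c,\rho)$ be the $\rho$-th of them. All contents are called *admissible*.

**Digit memory.** Put $\kappa=\max\{1,\min\{r,\lfloor\log_3|\mathbb F|\rfloor\}\}$. Choose $\zeta_1,\dots,\zeta_\kappa\in\mathbb F$ with distinct subset sums. This can be done greedily, since $\zeta_{l+1}$ need only avoid $3^l$ values. Here $B=r\kappa$, the contents are the vectors $c\in\mathbb F^r$, and positions are pairs $\rho=(j,l)$. Set $\mathrm{bit}(c,\rho)=1$ exactly when $c(j)$ is a subset sum that uses $\zeta_l$. A content is *admissible* if all its coordinates are subset sums.

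In both memories, every string in $\{0,1\}^B$ is the bit string of some admissible content.

**Tables.** A *table* $m$ has four banks. Bank $a\in[4]$ has one bit for each address $(i,k,\rho)\in[r]\times[K]\times[B]$. The bits with the same $(a,i,k)$ form a *block*.

Let $M=64rKB$, and identify the $a$-th group of rows of $H_M$ with the addresses of bank $a$. Each $\nu\in[M]$ then determines four addresses $(i_a,k_a,\rho_a)$, and $(H_M^\top m)_\nu$ is the parity of the four corresponding table bits. For uniform $\nu$, each of the four addresses is uniform.

**Columns.** For $\beta\in\mathbb F_2^M$ we define a pinned game $\mathcal G_\beta$. A column type is a triple $(\nu,f,w)$. Here $\nu\in[M]$ and $f\in\{0,1\}$ are independent and uniform, and $w\sim\mathcal D_N^{\beta_\nu}$. The column *points to* the four blocks $(a,i_a,k_a)$.

A column label has the coordinates named below, along with auxiliary ones. It is *valid* if three conditions hold.

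- **(V1)** Its *public part* consists of $f$, the binary encodings of the $\rho_a$, and four *selectors* $\sigma_a\in\mathbb F^r$. Each $\sigma_a$ is the $i_a$-th standard basis vector.
- **(V2)** Its parts $b_1,\dots,b_4$, $z$ and $\hat w$ are Boolean, and $\hat w=H_N^\top z+(b_1+\dots+b_4)e_N$ over $\mathbb F_2$.
- **(V3)** It stores contents $c_1,\dots,c_4$ with $b_a=\mathrm{bit}(c_a,\rho_a)$. In the digit memory, $c_a$ is stored as it is. In the binary memory, the label stores the 0/1 vector $\tilde c_a=c_a\oplus f\mathbf 1$.

**Lemma 4.6** (Checking rows). *For either memory, labels need only $r\operatorname{polylog}r$ coordinates. There are a distribution of class-0 rows, whose payoffs depend on the column only through $(\nu,f)$, and a number $p_{\rm chk}$ such that for every column type:*

- *every label earns at most $p_{\rm chk}$ from these rows;*
- *every invalid label earns at most $p_{\rm chk}-\delta_2$, for an absolute constant $\delta_2\in(0,1)$;*
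- *any admissible contents and any Boolean $z$ extend to a valid label that earns $p_{\rm chk}$.*

*Proof.* An affine equation defines a row whose pin is its linear part and whose payoff is a unit mass at its right-hand side. We take the uniform mixture of a constant number of tests.

The subset test checks (V1), and only its right-hand sides depend on the column. In the binary memory, a circuit of size $O(r\log r)$ checks (V2) and (V3), and Lemma 4.5 finishes the proof.

In the digit memory, add auxiliary bits $o_a\in\{0,1\}^\kappa$ and write $\rho_a=(j_a,l_a)$. Use Lemma 4.5 to check (V2) and $b_a=o_a(l_a)$. It remains to enforce
$$c_a(j_a)=\sum_l\zeta_l\,o_a(l).\tag{1}$$

We treat each bank separately and drop the subscript $a$. Index the coordinates of $c$ by $\{0,1\}^\ell$, and put $N'=64\ell$. For each $j\in\{0,1\}^\ell$, fix a word $h\in\{0,1\}^{N'}$ that begins with $j$ and satisfies $H_{N'}h=\psi_{N'}$.

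The label contains a vector $F=(F_\tau)$ indexed by binary strings of length at most $\ell$. Its coordinates with $|\tau|=\ell$ are those of $c$. The label also contains vectors $F^{(1)},\dots,F^{(N')}$ of the same length as $F$. Apply the subset test to the fixed system
$$\sum_p(H_{N'})_{qp}F^{(p)}=(\psi_{N'})_q\,F\quad\text{for every row }q,\tag{2}$$
$$F_\tau=F_{\tau0}+F^{(|\tau|+1)}_{\tau1}-F^{(|\tau|+1)}_{\tau0}\quad(|\tau|<\ell),\qquad F_\emptyset=\sum_l\zeta_l\,o(l).\tag{3}$$

For the last test, draw $p\in[N']$, $b\in\{0,1\}$ and a 0/1 vector $g$ uniformly. The row is pinned to the form $\langle g,F^{(p)}-bF\rangle$. Its payoff is a unit mass at 0 if $h_p=b$, and zero otherwise. This test pays at most $1/2$, with equality when $F^{(p)}=h_pF$ for all $p$.

If (2) holds, then for each $\tau$ the vector $(F^{(p)}_\tau-h_pF_\tau)_p$ lies in $\ker H_{N'}$. So either all these vectors vanish, or the last test loses at least $\delta_0/4$. If they vanish, (3) says that $F_\tau=F_{\tau j_{|\tau|+1}}$. Hence $F_\emptyset=c(j)$, which is (1). Conversely, if (1) holds, these formulas define $F$ and the $F^{(p)}$ so that both tests are maximized. ∎

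From now on, $r$ is the largest power of two for which the labels fit in $d$ coordinates. For large $d$ we have $r\ge d/\operatorname{polylog}d$, and hence $\kappa\ge\lambda/\operatorname{polylog}d$. All pins are zero on unused coordinates.

**Storage rows.** Let $I_a$ be the coordinates of $\sigma_a$. Consider a row of class $a$ whose pin $\phi$ vanishes on $I_a$. It chooses a vector $\xi\in\mathbb F^r$ freely, and its inner product with a valid label $y$ is $\xi(i_a)+\langle\phi,y\rangle$.

We say that a distribution of such rows has *strength* $\gamma$ if, for some number $p_{\rm sto}$, the following hold whenever all column labels are valid.

- **(S1)** If all columns pointing to the same block hold the same content for it, the rows can earn $p_{\rm sto}$.
- **(S2)** In general, there is a content $c^*(a,i,k)$ for each block such that the rows earn at most
$$p_{\rm sto}-\gamma\Pr_{v,a}[c_a\ne c^*(a,i_a,k_a)].$$

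In both constructions below, payoffs depend on the column only through $(\nu,f)$.

**Lemma 4.7.** *The binary memory has storage rows of strength $\gamma=\delta_0/(12\sqrt K)$.*

*Proof.* A row type is a uniform triple $(a,j,t)\in[4]\times[N]\times\{0,1\}^K$. It has class $a$ and is pinned to the coordinate $\tilde c_a(j)$. If $t_{k_a}\ne f$, its payoff is $1/2$ on $\{1\}$. If $t_{k_a}=f$, its payoff is $1/2$ on the set $\{0,2\}\subseteq\mathbb F$.

Fix the row and condition on $i_a=i$. If $\xi(i)$ is Boolean, the payoff is $\frac12[\xi(i)=t_{k_a}\oplus c_a(j)]$ in every characteristic. The two Boolean choices therefore earn $1/4$ on average. A non-Boolean choice is never paid when $t_{k_a}\ne f$, so it earns at most $1/4$.

Put $\alpha_k=\mathbb E[(-1)^{c_a(j)}\mid i_a=i,\ k_a=k]$. The best choice of $\xi(i)$ earns
$$\frac14+\frac1{4K}\Big|\sum_k(-1)^{t_k}\alpha_k\Big|.$$

Let $\mu_q$ be the expected absolute value of a sum of $q$ random signs. Then $\mu_{q+1}-\mu_q$ is the probability that such a sum is zero. For even $q<K$ this is at least $1/\sqrt{2K}$. Since $K$ is odd, it follows that $\mu_q\le\mu_K-(K-q)/(3\sqrt K)$ for $0\le q\le K$.

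By symmetry we may replace $\alpha_k$ by $|\alpha_k|$. By convexity, we may then replace these numbers by independent Bernoulli variables with the same means, which can only increase the expectation. Thus
$$\mathbb E_t\Big|\sum_k(-1)^{t_k}\alpha_k\Big|\le\mu_K-\frac1{3\sqrt K}\sum_k(1-|\alpha_k|),$$
with equality when every $|\alpha_k|=1$. This proves (S1) with $p_{\rm sto}=\frac14+\frac{\mu_K}{4K}$. In general the loss is at least $\frac1{12\sqrt K}\mathbb E_{a,i,k,j}(1-|\alpha_k|)$.

For each block, take the coordinatewise majority of the contents held for it, and let $c^*$ be a nearest codeword. Every other codeword differs from the majority word in at least $\delta_0N/2$ places. Also, $1-|\alpha_k|$ is twice the probability of disagreeing with the majority at $j$. Hence $\mathbb E(1-|\alpha_k|)\ge\delta_0\Pr[c_a\ne c^*]$, which proves (S2). ∎

**Lemma 4.8.** *The digit memory has storage rows of strength $\gamma=1/(4K)$.*

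*Proof.* A row type is a uniform triple $(a,k,g)\in[4]\times[K]\times\{0,1\}^r$. It has class $a$ and is pinned to the form $\langle g,c_a\rangle$. Its payoff is a unit mass at 0 if $k_a=k$, and zero otherwise. Choosing $\xi(i)$ to cancel the common value of $\langle g,c_a\rangle$ proves (S1), with $p_{\rm sto}=1/K$.

For a block $(a,i,k)$, let $c^*$ be its most likely content, with probability $1-\tau$. Two independent columns pointing to the block hold different contents with probability at least $\tau$. Different contents give different values of $\langle g,\cdot\rangle$ for at least half of all $g$.

The probability of any single value is at most the square root of the collision probability. So, averaged over $g$, the rows are paid on at most a $\sqrt{1-\tau/2}\le1-\tau/4$ fraction of these columns. Averaging over blocks proves (S2). ∎

**Hint rows.** A *hint row* is a uniform $j\in[N]$. It has class 0 and is pinned to the coordinate $\hat w_j$. Its payoff is $(1+\gamma)/2$ at $w_j$ and $(1-\gamma)/2$ at $1-w_j$. These are the only payoffs that depend on $w$.

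Put $\theta_1=\delta_2/5$. The game $\mathcal G_\beta$ gives weight $\theta_1$ to storage rows, $\theta_1$ to hint rows, and the rest to checking rows. Define
$$V=(1-2\theta_1)p_{\rm chk}+\theta_1\Big(p_{\rm sto}+\frac{1+\gamma}2\Big).$$

**Lemma 4.9.** *If $\beta$ is in the support of $\mathcal D_M^0$, the pinned value of $\mathcal G_\beta$ is at least $V$. If $\beta$ is in the support of $\mathcal D_M^1$, it is at most $V-\theta_1\gamma/16$.*

*Proof.* In the first case, $\beta=H_M^\top m$ for some table $m$. Represent each block of $m$ by an admissible content, and let every column hold the contents of the blocks it points to. Then $b_1\oplus\dots\oplus b_4=\beta_\nu$, so the column can choose $z$ with $\hat w=w$. By Lemma 4.6 and (S1), this earns $V$.

In the second case, take an optimal labeling. All its column labels are valid, because replacing an invalid one gains at least $(1-2\theta_1)\delta_2-2\theta_1>0$. The contents $c^*$ from (S2) define a table $m^*$ through the function $\mathrm{bit}$.

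By Lemma 4.4(4), $(H_M^\top m^*)_\nu\ne\beta_\nu$ for at least a quarter of all $\nu$. For a column with such a $\nu$, at least one of the following happens.

- Some $c_a$ differs from $c^*(a,i_a,k_a)$. This column contributes at least $\gamma/4$ to the loss in (S2).
- We have $b_1\oplus\dots\oplus b_4\ne\beta_\nu$. Then $\hat w$ and $w$ differ in at least $N/4$ places, and the column loses at least $\gamma/4$ on hint rows.

Averaging over columns proves the claim. ∎

### 4.4 Indistinguishability

The next lemma turns bounded indistinguishability, in the sense of [BIVW16], into a lower bound for noisy queries. Its proof is the usual low-degree expansion of a likelihood ratio.

**Lemma 4.10.** *Let $W^0,W^1$ be random $\pm1$ strings with the same marginal on every set of at most $\Lambda$ coordinates. A query to coordinate $i$ of $W$ returns a fresh sign with mean $\gamma W_i$. For any adaptive algorithm making $Q\le\Lambda/(11\gamma^2)$ queries, the two transcript distributions have total variation distance at most $2^{1-\Lambda}$.*

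*Proof.* Fix the algorithm's randomness. Let $Y_t$ be the $t$-th answer and $i_t$ the $t$-th query, which is a function of the earlier answers. Given $W$, the density of the transcript relative to uniform answers is
$$\prod_{t=1}^Q(1+\gamma Y_tW_{i_t})=\sum_{S\subseteq[Q]}\gamma^{|S|}\prod_{t\in S}Y_tW_{i_t}.$$
For each fixed transcript, the terms with $|S|\le\Lambda$ have the same expectation under $W^0$ and $W^1$.

For fixed $W$ and uniform $Y$, the signs $Y_tW_{i_t}$ are independent and uniform. So the sum of the remaining terms has squared $L_2$ norm
$$\sum_{k>\Lambda}\binom Qk\gamma^{2k}\le\sum_{k>\Lambda}\Big(\frac{eQ\gamma^2}k\Big)^k\le\frac43\cdot4^{-\Lambda}.$$
Its $L_1$ norm is at most its $L_2$ norm. Averaging over $W^0$ and $W^1$ and applying the triangle inequality finishes the proof. ∎

**Theorem 4.11.** *There are absolute constants $d_0,\epsilon_0,C>0$ such that the following holds for every field, every $d\ge d_0$, every $0<\epsilon\le\epsilon_0$ and every $n\ge Cd^2\lambda\epsilon^{-2}\log^4(2d/\epsilon)$. Any randomized adaptive algorithm for Problem 1 makes at least*
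$$\frac1{\log^Cd}\left(\frac{d^3}{\epsilon^4}+\frac{d^3\lambda}{\epsilon^3}\right)$$
*queries in the worst case.*

*Proof.* Choose either memory. Let $K$ be the largest odd integer for which $\theta^4\theta_1\gamma/16\ge4\epsilon$. It exists when $\epsilon_0$ is small enough, and then $\gamma=\Theta(\epsilon)$.

For $b\in\{0,1\}$, draw $\beta\sim\mathcal D_M^b$ and apply Lemma 4.3 to $\mathcal G_\beta$. Let $A$ be the random matrix of size $n$ of the resulting game.

**The distances are separated.** Neither $V_0$ nor the average payoff mass depends on $\beta$. By Lemmas 4.1, 4.3 and 4.9, there is a number $\alpha$ such that, for a size $n'\to\infty$, with probability $1-o(1)$,
$$\Delta_d\le\alpha+o(1)\quad\text{if }b=0,\qquad\Delta_d\ge\alpha+3\epsilon-o(1)\quad\text{if }b=1.$$

Now sample $n$ rows and $n$ columns of the size-$n'$ matrix. Unless an index repeats, which has probability $o(1)$, the result is distributed as $A$. By Lemma 3.2 and our assumption on $n$, sampling changes the distance by at most $\epsilon/10$ with probability at least $0.99$. So, with probability at least $0.98$ in each case,
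$$\Delta_d(A)\le\alpha+\epsilon/5\quad\text{if }b=0,\qquad\Delta_d(A)\ge\alpha+3\epsilon-\epsilon/5\quad\text{if }b=1.$$
An algorithm for Problem 1 therefore distinguishes the two cases with advantage greater than $1/4$.

**The cases are hard to distinguish.** Reveal all row and column types except the words $w$. Also reveal all entries except those in a hint row and a non-anchor column. This information is independent of $(b,\beta)$.

Let $W$ be the concatenation of the words $w$ of the non-anchor columns of $A$. Given $\beta$ and the revealed information, these words are independent, with laws $\mathcal D_N^{\beta_\nu}$. Each unrevealed entry is a bit of $W$, flipped independently with probability $(1-\gamma)/2$. We may assume that no entry is queried twice.

Consider any set of at most $\Lambda=\delta_0^2NM$ bits of $W$. A column containing at most $\delta_0N$ of them contributes uniform bits, whatever $\beta$ is. At most $\delta_0M$ columns contain more. Their joint law depends on at most $\delta_0M$ coordinates of $\beta$, and those coordinates are uniform for both values of $b$. So the chosen bits have the same law in both cases.

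For large $d_0$ we have $\Lambda\ge4$. Lemma 4.10 then shows that the number of queries exceeds
$$\frac\Lambda{11\gamma^2}=\Omega\left(\frac{r^2KB}{\epsilon^2}\right).$$
For the binary memory, $B=r$ and $K=\Theta(\epsilon^{-2})$, giving $\Omega(r^3/\epsilon^4)$. For the digit memory, $B=r\kappa$ and $K=\Theta(\epsilon^{-1})$, giving $\Omega(r^3\kappa/\epsilon^3)$. The larger of the two bounds proves the theorem. ∎

## A Other Related Works

**Testing versus Estimation.** Fischer and Newman [FN07] proved that every testable property of dense graphs is estimable. The loss was reduced in [GKS23] and made polynomial in [CS26]. These general theorems concern graphs and do not identify the exponents for rank.

**Dense Constraint Satisfaction.** For Max-Cut, He [He26] proved a tight non-adaptive bound of $\Theta(\epsilon^{-4})$ and an adaptive lower bound of $\Omega(\epsilon^{-3})$. Our $\epsilon^{-4}$ bound is adaptive, but it needs the rank to exceed an absolute constant and does not imply a bound for Max-Cut. The idea that labels of about $d$ bits can jointly encode a witness of about $d^2$ bits appears in the birthday repetition of [AIM14].

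**Low-Rank Approximation and Other Ranks.** Approximation schemes for $\ell_0$ low-rank approximation are known over finite fields [BBB+19] and over the reals [CFG+24]. They focus on the running time of finding a good factorization. Parnas [Par26] and Bshouty [Bsh26] give testers with polynomial query complexity for binary rank, a different notion that requires 0/1 factors under integer arithmetic.
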